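# Pasting along arbitrary balls in (∞,∞)-categories with adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pasting theorem, with no hypothesis of direction or acyclicity, for (∞,∞)-categories in which every cell has adjoints. Every finite regular PL cell complex presents such a category, and every PL ball has a composite, both uniquely up to a contractible space of choices. No pivotal or dagger structure is assumed. It follows that the Street nerve of such a category extends to a diagrammatic (∞,∞)-category in the sense of Chanavat and Hadzihasanovic, and that reversing cells in any set of dimensions is equivalent to the identity on these categories. The main tool is the Gray product with the arrow.

## Introduction

A pasting theorem asserts that a suitable arrangement of cells in a higher category has an essentially unique composite. The available theorems for weak higher categories [HORR23, Cam23a, Cha26] make two demands on the arrangement: it must be coherently directed, and it must satisfy an acyclicity condition. To see what the first demand excludes, consider a cyclic triangle of 1-cells
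$$x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}x .$$
A 2-cell filling it could be taken to be of type $hgf\Rightarrow \mathrm{id}_x$, or $gf\Rightarrow h^R$, or $f\Rightarrow g^Rh^R$. When adjoints exist, these can be converted into one another, but carrying an edge once around the triangle replaces it by a double adjoint. The usual remedy is to add a pivotal, dagger or disk-like structure [MW12, FHJ+24].

The second demand is the obstacle met by the diagrammatic model of higher categories [CH24, CH25]. Its pasting diagrams, the *molecules* of [Had24], need not be acyclic. This freedom makes Gray products and duals easy to construct, and Chanavat [Cha25a] shows that the Gray product and the opposite respect the model structures. However, from dimension 4, molecules impose exchange laws that can fail even in a strict $n$-category [Cha25b]. It is therefore unclear which standard higher categories support diagrammatic reasoning, as the comparison conjecture of [CH24, Section 6] would require.

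We show that both demands disappear when cells of all dimensions have adjoints. Throughout, *ω-category* means (∞,∞)-category in the standard, inductive sense. Those with adjoints include ∞-groupoids and iterated spans [Hau18], and every ω-category freely generates one.

**Theorem A** — *There is a functor $L$ from finite regular PL cell complexes, with subdivisions and embeddings as morphisms, to ω-categories with adjoints, with the following properties.*

1. *$LK$ is obtained by attaching one $n$-globe for each $n$-cell of $K$.*
2. *If $K$ is a PL ball and $\langle K\rangle$ is the single cell with the same boundary, the subdivision of $\langle K\rangle$ into $K$ induces a composite $L\langle K\rangle\to LK$. Both $LK$ and this composite are characterised, up to a contractible space of choices, by a property that we call tameness.*
3. *If $P$ is a regular directed complex with frame-acyclic molecules, then $LP$ is obtained by freely adding adjoints to the strict ω-category $\mathit{Mol}/P$, and the composites of round molecules are the usual ones.*

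The complexes carry no orientation. Functoriality includes coherent associativity: composing a sub-ball first does not change the result. It also includes equivariance under all combinatorial symmetries. We give two applications.

**Theorem B** — *Let $C$ be an ω-category with adjoints. There is a marked directed complex $NC$, fibrant in the weak model structure for (∞,∞)-categories of [CH25], whose restriction to simplices is the Street nerve of $C$ with its usual marking.*

**Theorem C** — *Let $J$ be any set of positive integers. On ω-categories with adjoints, the functor $\mathsf D_J$ that reverses the cells whose dimension is in $J$ is naturally equivalent to the identity.*

The proof rests on the Gray cylinder. In the presence of adjoints, a lax transformation between two boundaries transports cells from one to the other, as if by gluing a collar. Every cell is a transport of a constant cell, so an operation on cells that commutes with transport is trivial. This is an algebraic form of the Alexander trick, and it settles the case of globes. We then show that the problem is unchanged when one cell is cut in two, and that such cuts connect every PL sphere to the boundary of a globe.

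### Related work

The closest pasting theorems are Campion's [Cam23a] and its extension by Chanavat to frame-acyclic molecules [Cha26]. They need no adjoints, and we use them. Gepner and Heine [GH26] present ω-categories by oriented polytopes.

Composition along arbitrary balls is an axiom of Morrison and Walker's disk-like categories [MW12]. Our use of collars is inspired by their work, and our cuts are close to Kirillov's elementary subdivisions [Kir12]. That higher adjoints identify left and right adjoints one level down is observed in [Lur09b, Section 3.4]; Proposition 2.5 is a coherent version of this in all dimensions. An essential input is Masuda's theorem that the Gray product is compatible with adjoints [Mas26]; see also [JFS17, Hei26].

### What is not proved

Theorem B concerns the variant of the diagrammatic model without degeneracies. It shows that every ω-category with adjoints is diagrammatic, but we do not prove that $N$ is an equivalence onto the diagrammatic categories with adjoints. Our hypothesis involves all dimensions, and an $(\infty,n)$-category that satisfies it is an ∞-groupoid. The same collapse occurs with coinductive equivalences [Che07], which is why we use inductive ones.

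### Structure of the article

Section 1 fixes notation and recalls the results that we use. Section 2 constructs transport and proves the rigidity of globes. Section 3 introduces tame cells and proves the first two parts of Theorem A. Section 4 computes the composites of molecules, then deduces the third part and Theorems B and C.

## 1 Higher categories with adjoints

### 1.1 Recollections

**1.1 (ω-categories).** Let $\mathbf{Cat}_\omega$ be the limit of the ∞-categories of $(\infty,n)$-categories along the core functors. We write $\Sigma$ for the suspension, $\mathbf 1$ for the point, $D_n=\Sigma^n\mathbf 1$, $\partial D_n=\Sigma^n\varnothing$ and $I=D_1$. Given $b\colon\partial D_n\to C$, we let $C(b)$ be the ω-category of $n$-cells with boundary $b$. Thus functors $\Sigma^nK\to C$ extending $b$ are functors $K\to C(b)$.

By [Cam23b], $\mathbf{Cat}_\omega$ has a biclosed monoidal structure $\otimes$ which agrees with the strict Gray product on strong Steiner complexes. Our convention is $d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$. For regular directed complexes and molecules we follow [Had24].

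**Theorem 1.2** ([Cha26], extending [Cam23a]) — *If $P$ is a regular directed complex with frame-acyclic molecules, then $\mathit{Mol}/P$ is a polygraph with one generator for each element of $P$, and its cell attachments are pushouts in $\mathbf{Cat}_\omega$.*

This applies to acyclic complexes, such as the simplices, and to all their duals [Had24, Chapter 8].

**1.3 (Adjoints).** An ω-category $C$ *has adjoints* if every 1-cell $u$ of every $C(b)$ has a left adjoint $u^L$ and a right adjoint $u^R$. Adjunction data on a given 1-cell form an empty or contractible space [RV16]. Hence the ω-categories with adjoints form a presentable reflective subcategory $\mathcal A\subseteq\mathbf{Cat}_\omega$. It contains $\mathbf 1$, and it contains each $C(b)$ whenever it contains $C$.

**Theorem 1.4** ([Mas26]) — *If $C$ has adjoints, then so do the ω-categories of functors $X\to C$ with lax or oplax transformations, for every $X$.*

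Unless stated otherwise, $C$ now ranges over $\mathcal A$, colimits are taken in $\mathcal A$, and a shape such as $D_n$ stands for its reflection into $\mathcal A$.

### 1.2 Labellings and cells

**1.5 (Labellings).** Let $B(X)=B(X;C)$ be the ∞-category whose space of $m$-simplices is $\mathrm{Map}([m]\otimes X,C)$. Its objects are the functors $X\to C$, which we call *labellings*. We call its morphisms *arrows*.

By Theorem 1.4, $B(X)$ depends only on the reflection of $X$ into $\mathcal A$, and $B$ sends colimits in $\mathcal A$ to limits. The *generic labelling* of $X$ is the identity, with $C=X$.

**1.6 (Cells).** An *$n$-cell on $X$* is a map $X\to Z$ in $\mathcal A$ which is a pushout of $\partial D_n\to D_n$. The attaching map is not part of the data. For a labelling $a$ of $X$, we write $Z(a)$ for the fibre of $B(Z)\to B(X)$ at $a$. Its core $Z(a)^\simeq$ is the space of extensions of $a$, and $Z$ is determined by the functor $(C,a)\mapsto Z(a)^\simeq$. For $f\colon X\to X'$, we write $f_*Z$ for the pushout, so that $(f_*Z)(a)=Z(f^*a)$.

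Call an ω-category *elementary* if it is an iterated suspension of $\varnothing$, $\mathbf 1$ or $[2]$. The next formula is well known; see [AM20, Lou24].

**Lemma 1.7** — *Let $K$ be elementary. An object of $B(\Sigma K)$ is a triple $(s,t,F)$ with $F\in B(K;C(s,t))$. The arrows $(s,t,F)\to(s',t',F')$ over $u\colon s\to s'$ and $v\colon t\to t'$ are the arrows*
$$\varphi\colon vF\to F'u\quad\text{in } B(K;C(s,t')),$$
*and they compose by the rule $\varphi'u\circ v'\varphi$. This is natural in $K$. Moreover, the fibre of $B(\Sigma^kK)\to B(\partial D_k)$ at $b$ is $B(K;C(b))$.*

*Proof.* Let $e$ be the 1-cell of $I$, and identify $x\otimes\Sigma y$ with $\Sigma(x\otimes y)$. Then $d(e\otimes\Sigma y)$ equals $\Sigma d(e\otimes y)$ if $|y|>0$, and has the extra terms $e\otimes s-e\otimes t$ if $|y|=0$. So $I\otimes\Sigma K$ is obtained from $(\partial I\otimes\Sigma K)\cup(I\otimes\partial D_1)$ by attaching $\Sigma(I\otimes K)$ along the two whiskerings of $\Sigma K$. By Theorem 1.2 this is a pushout in $\mathbf{Cat}_\omega$.

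The same formulas define a strict functor $\Sigma([2]\otimes K)\to[2]\otimes\Sigma K$, which gives the rule for composition. They also identify the cylinder $[m]\otimes\Sigma K$, relative to $\partial D_1$, with $\Sigma([m]\otimes K)$. Iterating gives the last assertion. ∎

**1.8 (Cell between parallel maps).** Let $\partial t\to t$ be an $(n-1)$-cell, let $X$ be an object under $\partial t$, and let $c^-,c^+\colon t\to X$ be maps under $\partial t$. We write $(c^-\Rightarrow c^+)$ for the result of attaching to $X$, along $c^-$ and $c^+$, the cylinder $I\otimes t$ relative to $\partial t$.

By Lemma 1.7 this is an $n$-cell on $X$. The extensions of a labelling $a$ are the morphisms $c^-(a)\to c^+(a)$ in the ∞-category $t(a|_{\partial t})$. The construction commutes with pushouts. When $t$ is given as part of $X$, we also write $t$ for its inclusion.

**1.9 (Reversal and mates).** Choose an attaching map for $t$. Then taking right adjoints, or left adjoints, gives an equivalence of cells on $X$
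$$(c^-\Rightarrow c^+)\simeq(c^+\Rightarrow c^-). \tag{R}$$
For 1-cells $f\colon p\to q$, $g\colon q\to r$ and $h\colon p\to r$ of some $C(b)$, we also have the mate correspondences
$$\mathrm{Hom}(gf,h)\simeq\mathrm{Hom}(f,g^Rh),\qquad \mathrm{Hom}(gf,h)\simeq\mathrm{Hom}(g,hf^L). \tag{M}$$
These are natural in $C$ and in the given cells, so they too are equivalences of cells in $\mathcal A$.

## 2 Transport

### 2.1 Cocartesian arrows

**2.1 (Cocartesian arrows and exact maps).** Given $X\to Y$, an arrow of $B(Y)$ is *cocartesian over $X$* if it is cocartesian for $B(Y)\to B(X)$. An arrow $a\to a'$ lying over $w$ is *locally cartesian* if, for each $a''$ in the fibre of $a$, composition identifies the arrows $a''\to a$ in that fibre with the arrows $a''\to a'$ over $w$.

A map $Y\to Y'$ under $X$ is *exact* if, for every $C$, the functor $B(Y')\to B(Y)$ preserves arrows that are cocartesian over $X$. Equivalences are exact.

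**Proposition 2.2** — *Let $K$ be elementary and $k\ge0$.*

1. *The functor $B(\Sigma^kK)\to B(\partial D_k)$ is a cocartesian fibration. Its cocartesian arrows are preserved by functors in the variables $K$ and $C$.*
2. *Transport along $w\colon b\to b'$ is composition with a functor $T_w\colon C(b)\to C(b')$ which does not depend on $K$.*
3. *Let $k>0$, $b=(s,t)$ and $b'=(s',t')$. Let $T$ be the transport along the image of $w$ in $B(\partial D_{k-1})$, so that $w$ determines 1-cells $u\colon Ts\to s'$ and $v\colon Tt\to t'$. Then*
$$T_w(h)=v\circ T(h)\circ u^R .$$

*Proof.* The case $k=0$ is trivial. Let $k=1$. Precomposition with $u^R$ is left adjoint to precomposition with $u$. This adjunction of ω-categories induces one after applying $B(K;-)$, through the natural map from the Gray product to the cartesian product. By Lemma 1.7, its unit $vF\to(vFu^R)u$ is an arrow $F\to vFu^R$ over $(u,v)$. Composition with this arrow is the map
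$$\mathrm{Hom}(v'vFu^R,\,F''u')\to\mathrm{Hom}(v'vF,\,F''u'u),$$
which is an equivalence by adjunction. So the arrow is cocartesian. It is natural in $K$ and $C$.

For $k>1$, consider
$$p\colon B(\Sigma^{k-1}\Sigma K)\to B(\Sigma^{k-1}\partial D_1)$$
over $B(\partial D_{k-1})$. By induction, $p$ is a map of cocartesian fibrations that preserves cocartesian arrows. On each fibre it is a cocartesian fibration, by the case $k=1$ applied to an iterated hom of $C$. The transport functors preserve the fibrewise cocartesian arrows, since they are induced by functors of ω-categories.

Therefore $p$ is a cocartesian fibration [HMS22, Lemma A.1.8]. Its cocartesian arrows are the composites of an arrow cocartesian over $\partial D_{k-1}$ with a fibrewise cocartesian one. All the claims follow. ∎

Cocartesian fibrations are stable under pullback and composition. So if $X\to Y$ is a finite composite of cells, then $B(Y)\to B(X)$ is a cocartesian fibration. An arrow is cocartesian over $X$ if and only if it is cocartesian on each cell, relative to the preceding stage. We use this, and the cancellation properties of cocartesian arrows [Lur09a, Section 2.4.1], without further mention. Note that transport in a cell does not depend on a choice of attaching map.

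**Lemma 2.3** — *Let $k\ge1$.*

1. *The composition map $D_k\to\Sigma^{k-1}[2]$, under $\partial D_k$, is exact.*
2. *If an arrow $p\to p'$ of $B(D_{k-1})$ is cocartesian over $\partial D_{k-1}$, then the induced arrow $\mathrm{id}_p\to\mathrm{id}_{p'}$ is cocartesian over $\partial D_k$.*
3. *Let $f\colon p\to q$ and $g\colon q\to r$ be $k$-cells. The commutative square $f\to gf$ over $(\mathrm{id},g)$ is cocartesian. The commutative square $g\to\mathrm{id}_r$ over $(g,\mathrm{id})$ is locally cartesian.*
4. *Let $w\colon b\to b'$ be an arrow of $B(\partial D_k)$ which, over $\partial D_{k-1}$, is cocartesian on the source and locally cartesian on the target. Then transport along $w$ is an equivalence $C(b)^\simeq\to C(b')^\simeq$.*

*Proof.* By Proposition 2.2, every map $\Sigma^{k-1}K\to\Sigma^{k-1}K'$ induced by a functor $K\to K'$ is exact over $\partial D_{k-1}$. This gives (2), by cancellation, and reduces (1) to the case $k=1$.

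In that case, a cocartesian arrow over $(u,v)$ fixes the middle object and sends $(f,g)$ to $(fu^R,vg)$. The induced arrow on composites is the unit $vgf\to(vgfu^R)u$, which is cocartesian.

Claim (3) is read off from Lemma 1.7. In (4), the 1-cell $u$ of Proposition 2.2 is invertible, and the hypothesis on the target says that $h\mapsto v\circ T(h)$ is an equivalence on spaces of morphisms. ∎

### 2.2 Two uniqueness principles

**Lemma 2.4** — *Let $\partial t\to t$ be a cell, $Y$ an object under $\partial t$, and $X=Y\amalg_{\partial t}t$. Consider the map $c\mapsto(c\Rightarrow t)$ from $\mathrm{Map}_{\partial t/}(t,Y)$ to the ∞-groupoid of cells on $X$.*

1. *If $(c\Rightarrow t)\simeq(c'\Rightarrow t)$, then $c\simeq c'$.*
2. *The preimage of a contractible component is empty or contractible.*

*Proof.* Let $a$ be the generic labelling of $Y$ and let $H=t(a|_{\partial t})$, so that $H^\simeq=\mathrm{Map}_{\partial t/}(t,Y)$. By transport, a cell $Z$ on $X$ determines a functor $\tau\mapsto Z(a,\tau)^\simeq$ from $H$ to spaces.

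For $Z=(c\Rightarrow t)$, the cocartesian arrows over $H$ are the commutative triangles under $c$. So this functor is $\mathrm{Hom}_H(c,-)$, naturally in $c$. Thus a monomorphism of spaces, the Yoneda embedding on cores, factors through $c\mapsto(c\Rightarrow t)$. Both claims follow. ∎

**Proposition 2.5** — *The space of exact endomorphisms of $D_n$ under $\partial D_n$ is contractible.*

*Proof.* Call a labelling *constant* if it factors through $\mathbf 1$. We claim that every labelling $e$ of $D_n$ receives an arrow from a constant labelling $\kappa$ which is cocartesian over $\partial D_n$.

This is clear for $n=0$. For $n>0$, write $e\colon s\to t$. By induction there is a cocartesian arrow from a constant labelling to $s$. By Lemma 2.3(2), it induces a cocartesian arrow $\kappa\to\mathrm{id}_s$. Compose this with the cocartesian arrow $\mathrm{id}_s\to e$ of Lemma 2.3(3). This proves the claim.

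Let $\omega\colon\kappa\to e$ be such an arrow for the generic labelling $e$. If $\theta$ is exact, then $\theta^*\omega$ is a cocartesian lift of $\omega|_{\partial D_n}$. Its source is $\kappa$, naturally in $\theta$, because $\mathbf 1$ is terminal. Its target is $\theta^*e=\theta$.

So the inclusion of the exact endomorphisms into all endomorphisms under $\partial D_n$ factors through the contractible space of cocartesian lifts with source $\kappa$. The exact endomorphisms form a non-empty union of components, which is therefore contractible. ∎

## 3 Tame cells

### 3.1 Realisations and bisections

**3.1 (Complexes and realisations).** A *complex* is a finite regular CW complex whose closed cells are PL balls. A *ball* or a *sphere* is a complex which is a PL ball or a PL sphere. We identify a cell with its closure. If $t$ is a top-dimensional cell of a sphere $S$, then $S\setminus t$ is the subcomplex obtained by removing the interior of $t$.

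A *realisation* of a complex is a functor from its face poset to $\mathcal A$, extended to subcomplexes by colimits, such that $\partial x\to x$ is an $n$-cell whenever $x$ has dimension $n$. We use the same symbol for a subcomplex and its image in $\mathcal A$. An arrow is *cocartesian on $x$* if its restriction to $x$ is cocartesian over $\partial x$.

**3.2 (Tame cell).** Let $S$ be a realised $(n-1)$-sphere. An $n$-cell $Z$ on $S$ is *tame* if, for every top-dimensional cell $t$ of $S$, there are an exact map $c\colon t\to S\setminus t$ under $\partial t$ and an equivalence of cells
$$Z\simeq(c\Rightarrow t).$$
We write $\mathcal T(S)$ for the ∞-groupoid of tame cells on $S$. A realisation is *tame* if all its cells are.

**Comment 3.3** — Informally, any facet of $Z$ can be rotated into the position of the target, and the resulting source commutes with transport. By (R), the cell $(t\Rightarrow t')$ between two copies of the same cell is tame. In particular the globes are tame.

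**3.4 (Merger).** Let $y_0,y_1$ be tame $k$-cells of a realised complex, whose intersection is a single $(k-1)$-cell $\tau$. Put $O_i=\partial y_i\setminus\tau$. Using (R), choose presentations
$$y_0\simeq(c_0\Rightarrow\tau),\qquad y_1\simeq(\tau\Rightarrow c_1),$$
with $c_i\colon\tau\to O_i$ exact. The *merger* of $y_0$ and $y_1$ is the cell $y=(c_0\Rightarrow c_1)$ on the sphere $O_0\cup O_1$.

Under this sphere, $y_0\cup y_1$ is a pushout of $\Sigma^{k-1}[2]$. Composition defines a map $s\colon y\to y_0\cup y_1$, which is exact by Lemma 2.3(1). It has two retractions $r_0$ and $r_1$, which act on labellings by $h\mapsto(h,\mathrm{id})$ and $h\mapsto(\mathrm{id},h)$.

**Lemma 3.5** — *The merger $y$ is tame.*

*Proof.* We have $y=q_*y_0$, where $q\colon\partial y_0\to O_0\cup O_1$ is the identity on $O_0$ and is $c_1$ on $\tau$. Let $t$ be a top-dimensional cell of $O_0$, and write $y_0\simeq(c\Rightarrow t)$ with $c$ exact. Then $y\simeq(qc\Rightarrow t)$.

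Take an arrow that is cocartesian on all cells of $\partial y\setminus t$ outside $t$. It is cocartesian on the cells of $O_1$ outside $\partial\tau$. Since $c_1$ is exact, its image under $q^*$ is cocartesian on $\tau$. Hence $qc$ is exact. The case of $O_1$ is symmetric. ∎

**3.6 (Bisection).** A complex $S'$ is a *bisection* of $S$ if it is obtained by subdividing the interior of one $k$-cell $y$ into two $k$-cells $y_0,y_1$ and one $(k-1)$-cell $\tau$.

A realisation of $S'$ *bisects* a realisation of $S$ if $y_0$ and $y_1$ are tame, $y$ is their merger, and the other cells of $S'$ are obtained from those of $S$ by pushout along $s$. We then have maps $s\colon S\to S'$ and $r_0,r_1\colon S'\to S$, compatible with the subcomplexes of $S$, such that $r_is=\mathrm{id}$.

An arrow $\alpha$ of $B(S')$ is cocartesian on a cell $z$ other than $y_0,\tau,y_1$ if and only if $s^*\alpha$ is. If $\alpha$ is cocartesian on $y_0$, $\tau$ and $y_1$, then $s^*\alpha$ is cocartesian on $y$.

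**Proposition 3.7** — *For a bisection of realised spheres, $s_*$ induces an equivalence $\mathcal T(S)\simeq\mathcal T(S')$.*

*Proof.* Put $r=r_0$.

*Step 1: if $Z$ is tame, then so is $s_*Z$.* Let $t\ne y$ be a top-dimensional cell, and write $Z\simeq(c\Rightarrow t)$ with $c$ exact. Then $s_*Z\simeq(sc\Rightarrow t)$, and $sc$ is exact by 3.6.

Suppose that $y$ is top-dimensional, and write $Z\simeq(y\Rightarrow c)$ with $c$ exact. A labelling of $S'$ gives morphisms $f\colon c_0\to\tau$ and $g\colon\tau\to c_1$ from $y_0$ and $y_1$, and a morphism $h\colon c_0\to c_1$ from $c$. Its extensions to $s_*Z$ form the space $\mathrm{Hom}(gf,h)$. By (M) and (R),
$$s_*Z\simeq(c'\Rightarrow y_0),\qquad c'=g^Rh .$$

Take an arrow that is cocartesian on all cells of $S'\setminus y_0$ outside $y_0$. It is cocartesian on $h$ and on $c_1$, because $c$ and $c_1$ are exact. It is cocartesian on $g^R$, because (R) is an equivalence of cells. By Lemma 2.3(1), it is cocartesian on $g^Rh$. So $c'$ is exact. The cell $y_1$ is treated in the same way, using $hf^L$.

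*Step 2: if $s_*Z$ is tame, then so is $Z$.* Let $t\neq y$ be top-dimensional, and write $s_*Z\simeq(c'\Rightarrow t)$ with $c'$ exact. Applying $r_*$ gives $Z\simeq(c\Rightarrow t)$ with $c=rc'$. Applying $s_*$ again gives $sc\simeq c'$, by Lemma 2.4.

Let $\alpha$ be an arrow of $B(S\setminus t)$, cocartesian over $\partial t$, with source $a$. Let $\alpha'$ be the cocartesian lift of $r^*(\alpha|_{\partial t})$ with source $r^*a$. Then $s^*\alpha'$ is cocartesian, and it has the same source as $\alpha$ and the same restriction to $\partial t$. So $s^*\alpha'\simeq\alpha$, and $c^*\alpha\simeq c'^*\alpha'$ is cocartesian. Thus $c$ is exact.

Suppose now that $y$ is top-dimensional, and write $s_*Z\simeq(c_i'\Rightarrow y_i)$ with $c'_i$ exact, for $i=0,1$. The map $r_i$ sends $S'\setminus y_i$ to $S\setminus y$ and exhibits $y$ as a pushout of $y_i$. Hence $Z\simeq(r_ic_i'\Rightarrow y)$. By Lemma 2.4, the maps $r_0c_0'$ and $r_1c_1'$ are equivalent; call this map $c$.

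Let $\alpha$ be an arrow of $B(S\setminus y)$, cocartesian over $\partial y$. Factor it as $\alpha_1\alpha_0$, where $\alpha_0$ is cocartesian over $O_0$ and $\alpha_1$ is invertible on $O_0$. Both factors are cocartesian over $\partial y$. So each $\alpha_i$ is cocartesian on all cells of $S\setminus y$ outside $O_i$.

The arrow $r_i^*\alpha_i$ labels $y_{1-i}$ by the identity on $c_{1-i}$. It is cocartesian on that cell, by exactness of $c_{1-i}$ and Lemma 2.3(2). It is therefore cocartesian on every cell outside $y_i$, and so $c^*\alpha_i\simeq c_i'^*r_i^*\alpha_i$ is cocartesian. Thus $c^*\alpha$ is cocartesian, and $c$ is exact.

*Step 3: $s_*r_*Z'\simeq Z'$, naturally in $Z'\in\mathcal T(S')$.* There is a natural transformation from the identity of $[2]$ to the functor $(0,1,2)\mapsto(0,2,2)$, and it is the identity on $0$ and $2$. By suspension and pushout, it gives for each labelling $a$ of $S'$ an arrow
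$$\omega\colon a\to r^*s^*a,$$
natural in $(C,a)$, such that $s^*\omega$ is an identity. This arrow slides $(f,g)$ to $(gf,\mathrm{id})$.

By Lemma 2.3(3), $\omega$ is cocartesian on $y_0$ and locally cartesian on $y_1$. On each cell other than $y_0,\tau,y_1$ it is both, because that cell is a pushout of a cell on which $s^*\omega$ is an identity.

Let $t=y_1$ if $y$ is top-dimensional. Otherwise, let $t$ be any top-dimensional cell containing $y$. In both cases, $\omega$ is locally cartesian on $t$ and cocartesian on all cells outside $t$. Write $Z'\simeq(c\Rightarrow t)$ with $c$ exact. Then $c^*\omega$ is cocartesian. By Lemma 2.3(4), transport along $\omega$ is an equivalence
$$Z'(a)^\simeq\to Z'(r^*s^*a)^\simeq=(s_*r_*Z')(a)^\simeq .$$
Transport is natural in $(C,a)$ and in $Z'$, which proves Step 3.

By Steps 2 and 3, $r_*$ preserves tame cells. Since also $r_*s_*\simeq\mathrm{id}$, it is inverse to $s_*$. ∎

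### 3.2 The pasting theorem

The *globular* $(n-1)$-sphere is the complex with two cells in each dimension less than $n$.

**Lemma 3.8** — *Every sphere is connected to a globular sphere by a zigzag of bisections.*

*Proof.* Let $N$ be a subcomplex of a complex $K$. Suppose that $N$ is a shellable simplicial $k$-ball, and that every cell outside $N$ with a face in the interior of $N$ contains $N$. We claim that the interior of $N$ can be replaced by a single cell by undoing bisections.

We use induction on $k$, then on the number of facets. If $N$ has more than one facet, write $N=N_1\cup\sigma$, where $\sigma$ is the last facet of a shelling. Then $N_1$ is a shellable ball. The intersection $E=N_1\cap\sigma$ is a proper union of facets of $\sigma$, hence a shellable $(k-1)$-ball. First replace $N_1$ by one cell. Now every cell outside $E$ with a face in the interior of $E$ contains $E$, so we may replace $E$ by one cell. Undoing one more bisection proves the claim.

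Choose a common triangulation of the given sphere and the globular one. Every triangulated PL ball is shellable after sufficiently many barycentric subdivisions [AB17]. So we may assume that each cell of either sphere is subdivided into a shellable ball. Applying the claim to the cells in order of decreasing dimension recovers either sphere from this triangulation. ∎

**Theorem 3.9** — *For every tamely realised sphere $S$, the space $\mathcal T(S)$ is contractible. For every complex, the space of tame realisations is contractible.*

*Proof.* A realisation is built one cell at a time. So the first statement for cells of dimension at most $n$ implies the second for complexes of dimension at most $n$.

We prove the first statement by induction on the dimension $n$ of the cell. The case $n=0$ is trivial. For $n>0$, the inductive hypothesis shows that $\mathcal T(S)$ depends only on the complex $S$.

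Let $S'$ be a bisection of $S$ at $y$, and realise $S$ tamely. By induction, we can choose tame cells $\tau,y_0,y_1$ over $\partial y$. Their merger is tame by Lemma 3.5, hence equivalent to $y$ by induction. We obtain a realisation of $S'$ that bisects that of $S$. It is tame, by Proposition 3.7 applied to the boundaries of the cells above $y$. The same proposition gives $\mathcal T(S)\simeq\mathcal T(S')$.

By Lemma 3.8, we may therefore assume that $S$ is globular and realised by $\partial D_n$. A tame cell on it has the form $(c\Rightarrow t)$ for an exact endomorphism $c$ of $D_{n-1}$. By Proposition 2.5, $c$ is the identity, so the cell is $D_n$. The automorphisms of $D_n$ under $\partial D_n$ are exact, so they form a contractible space by Proposition 2.5 again. ∎

**3.10 (Composite).** Let $K$ be a tamely realised ball, and let $\langle K\rangle$ be the tame cell on $\partial K$. A *composite* of $K$ is a map $c\colon\langle K\rangle\to K$ under $\partial K$ such that $(c\Rightarrow\langle K\rangle)$ is tame on the sphere $K\cup\langle K\rangle$.

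**Proposition 3.11** — *The space of composites of $K$ is contractible, and composites are exact.*

*Proof.* By Theorem 3.9, the tame cells on $K\cup\langle K\rangle$ form a contractible component of the ∞-groupoid of cells. By definition, a tame cell has the form $(c\Rightarrow\langle K\rangle)$ with $c$ exact. We conclude by Lemma 2.4. ∎

We write $c_K$ for the composite. The composite of a single cell is the identity, by Comment 3.3.

**Lemma 3.12** — *Let $y$ be a cell of a tamely realised sphere $S$, and let $N$ be a tamely realised ball with $\langle N\rangle=y$. Let $S'$ be obtained by replacing $y$ with $N$ and pushing out the cells above $y$ along $c_N$. Then pushout along $S\to S'$ preserves tame cells.*

*Proof.* If $y$ is not top-dimensional, the first paragraph of Step 1 in Proposition 3.7 applies, since it uses only that $s$ is exact. If $y$ is top-dimensional, the pushout of a tame cell $Z$ is the merger of $(c_N\Rightarrow y)$ and $Z$ along $y$. It is tame by Lemma 3.5. ∎

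**3.13 (Subdivision map).** Let $\mathbf{Cpx}$ be the category whose objects are complexes and whose morphisms $\phi\colon K\to K'$ identify a subdivision of $K$ with a subcomplex of $K'$. Two morphisms are equal if they assign the same ball $\phi(x)$ to each cell $x$.

Given tame realisations, a *subdivision map* over $\phi$ is a natural family of maps $f_x\colon x\to\phi(x)$ with the following property. The pushout of $x$ along $\partial x\to\partial\phi(x)$ is tame, and the induced map from this pushout to $\phi(x)$ is a composite.

**Theorem 3.14** — *Tame realisations and subdivision maps define a functor $L\colon\mathbf{Cpx}\to\mathcal A$, uniquely up to a contractible space of choices.*

*Proof.* Subdivide the cells one at a time, in order of increasing dimension. Lemma 3.12 then shows that pushout along a subdivision map of spheres preserves tame cells. So the tameness condition on $x$ in 3.13 is automatic once $f$ is a subdivision map on $\partial x$. By Proposition 3.11 and induction on cells, the space of subdivision maps over $\phi$ is contractible.

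Subdivision maps compose. Indeed, let $f$ and $g$ be composable. The cell which exhibits $(gf)_x$ as a composite is the pushout, along a subdivision map induced by $g$, of the tame cell which exhibits $f_x$ as a composite.

Thus tamely realised complexes and subdivision maps form an ∞-category over $\mathbf{Cpx}$. Its projection has contractible fibres on morphisms, and on objects by Theorem 3.9. It is therefore an equivalence. The functor $L$ is its inverse, followed by taking the colimit of a realisation. ∎

This proves the first two parts of Theorem A.

**Remark 3.15** — Let a sphere be the union of two balls $K^-$ and $K^+$ along their common boundary. It subdivides a sphere with two top-dimensional cells. So its tame cell is $(c_{K^-}\Rightarrow c_{K^+})$, and this presentation is unique up to a contractible space of choices.

## 4 Molecules and the diagrammatic nerve

### 4.1 Composites of molecules

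A regular directed complex has an underlying complex, and round molecules are balls [Had24, Chapter 10]. All realisations in this subsection are tame.

**4.1 (Invertible labelling).** Let $U$ be an atom of positive dimension. By Remark 3.15, the label of its top cell is a morphism from $c_{\partial^-U}$ to $c_{\partial^+U}$ in an ∞-category. We call the labelling *invertible* if this morphism is.

**4.2 (Whiskering).** Let $M$ be a round molecule, and let $N\sqsubseteq M$ be a round submolecule of the same dimension. Write $M/N$ for the round molecule obtained by substituting the atom $\langle N\rangle$ for $N$. Given a labelling $a$ of the complement of the interior of $N$, the composite of $M/N$ induces a functor
$$\Phi_{M,N}\colon\langle N\rangle(a)\to\langle M\rangle(a).$$
By Theorem 3.14, $\Phi_{M,N}(c_N)\simeq c_M$ for every extension of $a$ to $M$.

Every round molecule $V$ of dimension $n>0$ has a *layering* [Had24, Chapter 4]. This consists of an ordering $y_1,\dots,y_m$ of its $n$-cells and round molecules $\partial^-V=M_0,\dots,M_m=\partial^+V$, where $M_i$ results from substituting $\partial^+y_i$ for $\partial^-y_i\sqsubseteq M_{i-1}$. Put $\Phi_i=\Phi_{M_{i-1},\partial^-y_i}$.

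**Proposition 4.3** — *For every layering of $V$, and naturally in its labellings,*
$$c_V\simeq\Phi_m(y_m)\circ\dots\circ\Phi_1(y_1).$$

*Proof.* Let $W$ be a round $n$-molecule, and let $W'$ be obtained by pasting an $n$-atom $y$ at a submolecule $\partial^-y\sqsubseteq\partial^+W$. We first show that
$$c_{W'}\simeq\Phi_{\partial^+W,\,\partial^-y}(y)\circ c_W. \tag{$*$}$$

By Theorem 3.14, we may assume that $W$ is an atom, and then that $\partial^-y$ is a single cell $\tau$. Now $W'$ is a bisection of $\langle W'\rangle$. Its composite is the map $s$ of 3.4, by Comment 3.3 and Proposition 3.7.

In the presentation $W\simeq(c_0\Rightarrow\tau)$, the map $s$ composes the label of $W$ with that of $y$. By Proposition 2.2, this is transport along the arrow of $B(\partial W)$ which is $y$ on $\tau$ and the identity on the other cells. In the presentation $W\simeq(c_{\partial^-W}\Rightarrow c_{\partial^+W})$, the same transport is composition with the whiskering of $y$. The two presentations give the same identification of the resulting cell with $\langle W'\rangle$, by Theorem 3.9. This proves $(*)$.

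Let $W_0$ be the atom with input $\langle M_0\rangle$ and output $M_0$, and let $w$ be its label. Pasting $y_1,\dots,y_m$ onto $W_0$ in turn, $(*)$ shows that the composite of $W_0\cup V$ is $\Phi_m(y_m)\circ\dots\circ\Phi_1(y_1)\circ w$. Composing $V$ first, and applying $(*)$ to the atom $\langle V\rangle$, shows that it is also $c_V\circ w$. Take $w$ to be an identity. ∎

In particular, the right-hand side does not depend on the layering, whether or not $V$ is acyclic. We can now prove the third part of Theorem A.

**Proposition 4.4** — *Let $P$ be a regular directed complex with frame-acyclic molecules. The realisation $x\mapsto\mathit{Mol}/x$ is tame. For each round molecule $V\subseteq P$, the cell of $\mathit{Mol}/V$ represented by $V$ is $c_V$.*

*Proof.* This is a realisation by Theorem 1.2. We prove the following by induction on $n$, for round molecules $V\subseteq P$ of dimension $n$.

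1. The cell attached along the strict cells $\partial^-V$ and $\partial^+V$ is tame. In particular, this holds for the $n$-cells of $P$.
2. For each round $N\sqsubseteq V$ of dimension $n$, the composite of $V/N$ is given by whiskering and composing $\langle N\rangle$ with the other cells, following a pasting decomposition of $V$ around $N$.
3. The strict cell $V$ is $c_V$.

The case $n=0$ is trivial. For $n>0$, statement (1) follows from (3) in dimension $n-1$ and Remark 3.15.

For (3), choose a layering of $V$. The strict cell $V$ is the composite of the layers, and the $i$-th layer is a whiskering of $y_i$. By (2) in dimension $n-1$, this whiskering is $\Phi_i(y_i)$. The strict equalities which make consecutive layers composable are paths in the space of composites of $M_i$. That space is contractible, so they agree with the identifications used in Proposition 4.3. That proposition now gives (3).

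For (2), apply the same argument to a layering of $V/N$. Its intermediate molecules $M_i$ avoid the interior of $\langle N\rangle$, so they lie in $P$ and the inductive hypothesis applies. ∎

### 4.2 The diagrammatic nerve

**4.5 (Fibrant marked directed complex).** A *marked directed complex* is a presheaf on atoms and embeddings, together with a set of marked cells of positive dimension.

Let $V$ be a round $k$-molecule and $N\sqsubseteq V$ a round $k$-dimensional submolecule. The *context of $N$ is marked* if there is a decomposition
$$V=\ell_k\,\#_{k-1}\,(\cdots(\ell_1\,\#_0\,N\,\#_0\,r_1)\cdots)\,\#_{k-1}\,r_k$$
in which $\ell_i$ and $r_i$ have dimension at most $i$, and all their $i$-cells are marked.

The fibrant objects $X$ of the weak model structure $\mathfrak M_\infty$ of [CH25, Theorem 2.78] are characterised by two conditions.

- *Marked horns.* Let $U$ be an atom and $x$ a facet in $\partial^\alpha U$. Let $\partial U\setminus x\to X$ be a morphism under which the context of $x$ in $\partial^\alpha U$ is marked. Then it extends to $U$ with the top cell marked. If all facets in $\partial^{-\alpha}U$ are marked, the extension can be chosen with $x$ marked too.
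- *Saturation.* Let $a\,\#\,a_L\Rightarrow e$ and $h\Rightarrow a_R\,\#\,a$ be marked cells, where $a,a_L,a_R,e,h$ are cells of the same dimension and $e,h$ are marked. Then $a$, $a_L$ and $a_R$ are marked.

**4.6 (Diagrammatic nerve).** Let $C\in\mathcal A$. Atoms and embeddings form a direct category. Choose a Reedy fibrant presheaf of simplicial sets that represents $U\mapsto\mathrm{Map}(LU,C)$. The *diagrammatic nerve* $NC$ is its presheaf of vertices, with the invertible labellings marked.

By Reedy fibrancy, a morphism from a subcomplex of an atom to $NC$ extends to the atom whenever the corresponding labelling does. The extension can be chosen in any prescribed homotopy class.

**Lemma 4.7** — *Suppose that the context of $N\sqsubseteq V$ is marked, where a cell counts as marked if its labelling is invertible. Then $\Phi_{V,N}$ is an equivalence. If $\dim V>0$, it also preserves and reflects invertibility of labellings.*

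*Proof.* We may assume that $N$ is an atom $x$. We use induction on $k=\dim V$; the case $k=0$ is trivial.

For $k>0$, the decomposition in 4.5 gives a layering in which $x=y_j$ and all other $y_i$ are invertible. Omitting $\ell_k$ and $r_k$ and taking input boundaries shows that the context of $\partial^-x\sqsubseteq M_{j-1}$ is marked. So $\Phi_j$ is an equivalence, by induction. By Proposition 4.3,
$$\Phi_{V,x}(x)\simeq\gamma\circ\Phi_j(x)\circ\beta$$
with $\beta$ and $\gamma$ invertible and independent of the label of $x$. Hence $\Phi_{V,x}$ is an equivalence on cores, and it preserves and reflects invertibility.

The same holds after composing the given labelling with any functor $C\to C'$ in $\mathcal A$. So the map of cells on $C$ that induces $\Phi_{V,x}$ is an equivalence, and therefore $\Phi_{V,x}$ is an equivalence of ∞-categories. ∎

*Proof of Theorem B.* Consider a marked horn, and put $V=\partial^\alpha U$ and $V'=\partial^{-\alpha}U$. By Lemma 4.7, there is a label for $x$ with $\Phi_{V,x}(x)\simeq c_{V'}$. This equivalence, or its inverse, is an invertible labelling of $U$ extending the horn. If all top-dimensional cells of $V'$ are invertible, then $c_{V'}$ is invertible by Proposition 4.3. So is $x$, by Lemma 4.7.

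For saturation, Proposition 4.3 gives $a_L\circ a\simeq e$ and $a\circ a_R\simeq h$. If $e$ and $h$ are invertible, then $a$ has a left and a right inverse. So $a$, $a_L$ and $a_R$ are invertible. This proves that $NC$ is fibrant.

Finally, the strict ω-categories generated by the simplices are the orientals. By Proposition 4.4 and Theorem 3.9, their reflections into $\mathcal A$ agree with $L$, naturally in the face maps, and their top cells are presented as in 4.1. So the $n$-simplices of $NC$ represent the functors from the $n$-th oriental to $C$. Such a simplex is marked exactly when the top cell is sent to an equivalence. ∎

### 4.3 Duals

For a marked semi-simplicial set $X$, let $RX\in\mathbf{Cat}_\omega$ be the colimit of the orientals over the simplices of $X$, with the top cells of the marked simplices inverted.

We use the fact that $R$ exhibits $\mathbf{Cat}_\omega$ as a localisation of the category of marked semi-simplicial sets. This combines two results. Marked semi-simplicial sets are Quillen equivalent to Verity's complicial sets [Hen20, Section 5.5]. Saturated complicial sets model $\mathbf{Cat}_\omega$, with simplices corresponding to orientals [Lou22, ORW26].

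*Proof of Theorem C.* The functor $\mathsf D_J$ preserves $\mathcal A$, since it can only exchange left and right adjoints. Write $\Delta^n$ for the directed simplex. The atoms $\Delta^n$ and $\mathsf D_J\Delta^n$ have the same underlying complex, and both have frame-acyclic molecules. Moreover,
$$\mathsf D_J(\mathit{Mol}/\Delta^n)=\mathit{Mol}/\mathsf D_J\Delta^n .$$
By Proposition 4.4 and Theorem 3.9, the $n$-th oriental and its $J$-dual therefore have equivalent reflections into $\mathcal A$, naturally in the face maps.

Their top cells are morphisms between the composites of the same two hemispheres, in the same direction or in opposite directions. By the uniqueness in Remark 3.15, these two presentations are either equivalent or related by (R). A morphism is invertible if and only if its adjoint is. So inverting either top cell inverts the other.

It follows that $RX$ and $\mathsf D_JRX$ have equivalent reflections into $\mathcal A$, naturally in $X$. Since $R$ is a localisation, the reflection $\mathbf{Cat}_\omega\to\mathcal A$ is naturally equivalent to its composite with $\mathsf D_J$. Restricting to $\mathcal A$ gives $\mathsf D_J\simeq\mathrm{id}$. ∎
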